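\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A Sharp Bound on the Zeros of a $k$-Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every 5-edge-connected graph $G$ has a 3-flow which is nonzero on at least $\frac{14}{15}|E(G)|$ edges. This is a special case of a theorem for all $k\ge 2$: in a 2-edge-connected graph, every zero-sum $\Z_k$-boundary can be realized with at most $\max_{\cP}\big(|\cP|-1-\frac{k-2}{k}e(\cP)\big)$ zero edges, where $\cP$ runs over the vertex partitions and $e(\cP)$ counts the edges between parts. The general bound is sharp for every $k$.
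\end{abstract}

\tableofcontents

\section{Introduction}

Our graphs are finite, and loops and parallel edges are allowed. Let $G$ be an oriented graph, let $\Gamma$ be an abelian group, and let $\phi:E(G)\to\Gamma$. Writing $\delta^+(v)$ and $\delta^-(v)$ for the edges leaving and entering $v$, the \emph{boundary} of $\phi$ is
\[
\partial\phi(v)=\sum_{e\in\delta^+(v)}\phi(e)-\sum_{e\in\delta^-(v)}\phi(e).
\]
We call $\phi$ a \emph{flow} if $\partial\phi=0$, and a \emph{$k$-flow} if in addition its values are integers of absolute value less than $k$. An edge $e$ with $\phi(e)=0$ is a \emph{zero} of $\phi$. The other edges form the \emph{support} $\supp(\phi)$, and $\phi$ is \emph{nowhere-zero} if it has no zeros. By a theorem of Tutte~\cite{Tutte54}, every $\Z_k$-flow has the same support as some $k$-flow.

Tutte conjectured that every 2-edge-connected graph has a nowhere-zero 5-flow, and that every 4-edge-connected graph has a nowhere-zero 3-flow. Kochol~\cite{Kochol} showed that the second conjecture is equivalent to its restriction to 5-edge-connected graphs. DeVos, McDonald, Pivotto, Rollov\'a and \v{S}\'amal~\cite{DMPRS} proposed to approach these problems by bounding the number of zeros, and they proved the following.

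\begin{theorem}[DeVos et al.]\label{fivesixths}
In every 3-edge-connected graph, some 3-flow is nonzero on at least $\frac56$ of the edges.
\end{theorem}

They asked how much more can be guaranteed in 4- and 5-edge-connected graphs, where Tutte predicts that no zeros are needed. Our first result is a bound for the case to which Kochol reduced the conjecture.

\begin{theorem}\label{main1}
If $G$ is 5-edge-connected, then some 3-flow $\phi$ of $G$ has
\[ |\supp(\phi)|\ge\tfrac{14}{15}|E(G)|. \]
\end{theorem}

For 4-edge-connected graphs, a separate and easier argument gives a slightly weaker bound (see Section~\ref{sec:bounds}).

\begin{theorem}\label{fourconn}
If $G$ is 4-edge-connected, then some 3-flow $\phi$ of $G$ has
\[ |\supp(\phi)|\ge\tfrac{11}{12}|E(G)|. \]
\end{theorem}

As in~\cite{DMPRS}, let $h(t,k)$ be the largest fraction of the edges which can be covered by the support of a $k$-flow in every $t$-edge-connected graph. Table~\ref{table} compares lower bounds on $h(t,3)$. Its first row comes from Theorem~\ref{fivesixths} and the theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}. Its second row is what one gets by directly rounding the circular flows recently found by Jafari~\cite{Jafari} and Naserasr~\cite{Naserasr}.

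\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $t=3$ & $t=4$ & $t=5$ & $t=6$\\
\hline
From \cite{DMPRS,LTWZ} & $5/6$ & $5/6$ & $5/6$ & $1$\\
Rounding \cite{Jafari,Naserasr} & & $9/10$ & $9/10$ & $1$\\
This paper & & $11/12$ & $14/15$ & $1$\\
\hline
\end{tabular}
\caption{Lower bounds on $h(t,3)$}
\label{table}
\end{table}

Theorem~\ref{main1} is one case of a sharp theorem which applies to every $k$ and every 2-edge-connected graph. It holds in the group-connectivity setting of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}, where the boundary may be any function $\mu:V(G)\to\Z_k$ which is \emph{zero-sum}, meaning that $\sum_v\mu(v)=0$. For a partition $\cP$ of $V(G)$, let $e(\cP)$ be the number of edges whose ends lie in different parts. We define the \emph{$k$-deficiency} of a connected graph $G$ by
\[
\df_k(G)=\max_{\cP}\Big(|\cP|-1-\frac{k-2}{k}\,e(\cP)\Big).
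\]
The partition with one part shows that $\df_k(G)\ge0$. Here is our main theorem.

\begin{theorem}\label{main2}
Let $k\ge2$, let $G$ be an oriented 2-edge-connected graph, and let $\mu:V(G)\to\Z_k$ be zero-sum. Then there is a function $\phi:E(G)\to\Z_k$ such that
\begin{enumerate}
\item $\partial\phi=\mu$, and
\item $\phi$ has at most $\df_k(G)$ zeros.
\end{enumerate}
\end{theorem}

For example, if $d$ edges can be added to $G$ so as to create three edge-disjoint spanning trees, then $e(\cP)+d\ge3(|\cP|-1)$ for all $\cP$. So $G$ has a 3-flow with at most $d/3$ zeros.

The bound is attained for every $k$ and every positive integer value of the deficiency. When $k=3$, it is attained by 3-edge-connected graphs with $\mu=0$ (Proposition~\ref{sharp}). Bridges must be excluded: the only flow on $K_2$ has a zero, while $\df_k(K_2)=2/k$. In terms of edge-connectivity, the theorem reads as follows.

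\begin{corollary}\label{conncor}
Let $t,k\ge2$ and let $G$ be an oriented $t$-edge-connected graph. Every zero-sum $\mu:V(G)\to\Z_k$ is the boundary of a function $\phi:E(G)\to\Z_k$ whose number of zeros is at most
\[
\max\Big\{0,\ \Big(\frac2t+\frac2k-1\Big)|E(G)|-1\Big\}.
\]
\end{corollary}

The coefficient $\frac2t+\frac2k-1$ vanishes for $(t,k)=(3,6)$, $(4,4)$ and $(6,3)$. These cases give Seymour's 6-Flow Theorem~\cite{Seymour} (after the usual reduction to 3-edge-connected graphs), Jaeger's 4-Flow Theorem~\cite{Jaeger}, and the theorem of~\cite{LTWZ}. For $(t,k)=(5,3)$ and $(3,5)$ the coefficient is $\frac1{15}$. In these two cases it is conjectured in~\cite{JLPT} that every zero-sum boundary can be realized with no zeros, which would imply the 3-Flow and 5-Flow Conjectures. We do not settle these conjectures. We show that both statements hold apart from one fifteenth of the edges.

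The closest earlier work is that of Jafari~\cite{Jafari}, who used a lattice method of Alon, Buci\'c and Davies. His Theorem~13 is the case $\df_k(G)=0$ of Theorem~\ref{main2}, and his Theorem~14 gives the case $k=3$, $\df_3(G)<1$. One could try to reduce to these results by contracting edges and accepting them as zeros. However, contracting an edge lowers the deficiency by at most $2/k$, so this loses a factor of about $k/2$ when the deficiency is large. We take a different route, which does not use Jafari's theorems. It combines the polynomial method of Alon and Tarsi~\cite{AT}, taken with multiplicities, with a theorem of Hara and Yoshida~\cite{HY} comparing singularities in characteristic $0$ and characteristic $p$.

\section{Rounding and Flow Bounds}\label{sec:bounds}

Here we deduce Corollary~\ref{conncor} and Theorem~\ref{main1} from the main theorem, and we prove Theorem~\ref{fourconn}. We pass from $\Z_k$-flows to $k$-flows without further comment.

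\begin{proof}[Proof of Corollary~\ref{conncor} and Theorem~\ref{main1}]
If $\cP$ has at least two parts, then at least $t$ edges leave each part, so $|\cP|\le\frac2te(\cP)$. Hence
\[
|\cP|-1-\frac{k-2}{k}\,e(\cP)\le\Big(\frac2t+\frac2k-1\Big)e(\cP)-1 .
\]
Since $0\le e(\cP)\le|E(G)|$, the corollary follows from Theorem~\ref{main2}. Taking $t=5$, $k=3$ and $\mu=0$ gives Theorem~\ref{main1}.
\end{proof}

All of our $\Z_k$-valued functions will come from real ones. Suppose that $g:E(G)\to\R$ has an integer-valued boundary. A \emph{rounding} of $g$ is a function $g':E(G)\to\Z$ with $\partial g'=\partial g$ and $g'(e)\in\{\lfloor g(e)\rfloor,\lceil g(e)\rceil\}$ for every edge $e$. The next lemma is the standard integrality property of network flows.

\begin{lemma}\label{round}
If $g:E(G)\to\R$ has an integer-valued boundary, then $g$ is a convex combination of its roundings.
\end{lemma}

\begin{proof}
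We use induction on the number of edges $e$ with $g(e)\notin\Z$, and we may assume that there is such an edge. Since $\partial g$ is integral, these edges form a subgraph with no vertex of degree one, so they contain a cycle. Push flow around this cycle until one of its values first becomes an integer. Doing so in each of the two directions gives two functions with boundary $\partial g$, and $g$ lies on the segment between them. Both have fewer non-integer values than $g$, and their roundings are roundings of $g$.
\end{proof}

\begin{corollary}\label{average}
Let $g:E(G)\to\R$ satisfy $\partial g(v)\in3\Z$ for every vertex $v$. Then $G$ has a $\Z_3$-flow whose number of zeros is at most
\[ \sum_{e\in E(G)}\max\{0,\,1-\dist(g(e),3\Z)\}. \]
\end{corollary}

\begin{proof}
By Lemma~\ref{round} there is a random rounding $g'$ with mean $g$. Its reduction modulo 3 is a flow, and the term for $e$ in the sum is the probability that $3$ divides $g'(e)$.
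\end{proof}

For Theorem~\ref{fourconn} we use Naserasr's extension of Jafari's circular flow theorem~\cite[Theorem~1 and Section~4.3]{Naserasr}. It is stated there for signed graphs, with $N$ the set of negative edges. It is not used elsewhere in this paper.

\begin{theorem}[Naserasr]\label{naserasr}
Let $G$ be a connected, loopless, oriented graph, let $N\subseteq E(G)$, and let $q\ge3$ be an integer. Suppose that every edge-cut containing an odd number of edges of $N$ has size at least $q$. Then there is a function $f:E(G)\to\R$ with integer-valued boundary such that $|f(e)-\frac12|<\frac1q$ for $e\in N$, and $|f(e)|<\frac1q$ for $e\notin N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{fourconn}]
Loops can be given the value 1, so we assume there are none. Let $m=|E(G)|$. Every odd edge-cut has size at least 5, so Theorem~\ref{naserasr} with $N=E(G)$ gives $f_1:E(G)\to(\frac3{10},\frac7{10})$ with integer-valued boundary. Let $g$ be a rounding of $10f_1$. Its values lie in $\{3,\dots,7\}$ and its boundary is divisible by 10. Put
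\[ J=\{e\in E(G): g(e)\in\{4,6\}\}. \]
The function $\frac3{10}g$ has boundary divisible by 3. Its values lie in $[\frac9{10},\frac{21}{10}]$, and on $J$ they lie in $[1,2]$. By Corollary~\ref{average}, there is a $\Z_3$-flow with at most $\frac1{10}(m-|J|)$ zeros.

We use $J$ to find a second flow. Since $\partial g$ is even, every edge-cut has an even number of edges on which $g$ is odd. So every odd edge-cut meets $J$. Form $G'$ by adding a parallel copy, with the same orientation, of each edge in $J$. Then Theorem~\ref{naserasr} applies to $G'$ with $N=E(G)$ and $q=6$. Adding the value on each new edge to the value on its original gives $f_2:E(G)\to\R$ with integer-valued boundary, such that $|f_2-\frac12|<\frac16$ outside $J$ and $|f_2-\frac12|<\frac13$ on $J$. Thus $3f_2$ has values in $(1,2)$ outside $J$ and in $(\frac12,\frac52)$ on $J$. By Corollary~\ref{average}, there is a $\Z_3$-flow with at most $\frac12|J|$ zeros.

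We take the first flow if $|J|\ge m/6$, and the second otherwise. In either case there are at most $m/12$ zeros.
\end{proof}

\section{Excess}

The proof of Theorem~\ref{main2} repeatedly contracts a well-chosen subgraph, in the spirit of Catlin's reduction method~\cite{Catlin}. This section sets up the accounting for these contractions. From now on $k\ge2$ is fixed.

\subsection{Bridgeless Sets}

Let $G=(V,E)$ be a graph and let $F\subseteq E$. We write $c(F)$ for the number of components of $(V,F)$, and
\[ \rho(F)=|F|-|V|+c(F) \]
for its cycle rank. This is the dimension of the space of real flows with support in $F$. The \emph{excess} of $F$ is
\[ \ex(F)=\tfrac2k|F|-\rho(F). \]
We call $F$ \emph{bridgeless} if each of its edges lies on a cycle contained in $F$. The empty set is bridgeless. The \emph{core} of $F$ is the union of the edge sets of the cycles contained in $F$. The core is bridgeless and has the same cycle rank as $F$, so its excess is at most $\ex(F)$.

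\begin{observation}\label{defex}
If $G=(V,E)$ is connected, then
\[ \df_k(G)=\ex(E)-\min_{F\subseteq E}\ex(F), \]
and the minimum is attained by a bridgeless set.
\end{observation}

\begin{proof}
From the definitions,
\[ \ex(E)-\ex(F)=c(F)-1-\frac{k-2}{k}|E\setminus F|. \]
Given $F$, the partition $\cP$ into components of $(V,F)$ has $|\cP|=c(F)$ and $e(\cP)\le|E\setminus F|$. Given $\cP$, the set $F$ of edges inside the parts has $c(F)\ge|\cP|$ and $|E\setminus F|=e(\cP)$. This proves the formula. For the last assertion, replace a minimizing set by its core.
\end{proof}

With this formula it is easy to check that Theorem~\ref{main2} is sharp.

\begin{proposition}\label{sharp}
For every integer $j\ge1$ there are an oriented 2-edge-connected graph $G$ with $\df_k(G)=j$ and a zero-sum $\mu:V(G)\to\Z_k$ such that every function with boundary $\mu$ has at least $j$ zeros. When $k=3$, we may take $G$ to be 3-edge-connected and $\mu=0$.
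\end{proposition}

\begin{proof}
Excess is additive over blocks. Let $G$ consist of $j$ directed cycles of length $k$ sharing one vertex. Each cycle has excess 1, so $\df_k(G)=j$ by Observation~\ref{defex}. Let $b:E(G)\to\Z_k$ take all $k$ values on each cycle, and put $\mu=\partial b$. Any function with boundary $\mu$ differs from $b$ by a constant on each cycle, so it has a zero on each cycle.

For $k=3$, take instead $j$ copies of $K_4$ sharing one vertex. The nonempty bridgeless subgraphs of $K_4$ are $K_3$, $C_4$, $K_4-e$ and $K_4$, with excesses $1$, $\frac53$, $\frac43$ and $1$. So again the deficiency is $j$. Every $\Z_3$-flow restricts to a flow on each $K_4$, where it must have a zero.
\end{proof}

\subsection{Contraction}

For an oriented graph $G$, not necessarily connected, let $z(G)$ be the least integer with the following property: for every $b:E(G)\to\Z_k$ there is a $\Z_k$-flow $\psi$ such that $b+\psi$ has at most $z(G)$ zeros. In a connected graph every zero-sum $\mu$ equals $\partial b$ for some $b$, as one sees by assigning values on a spanning tree. So Theorem~\ref{main2} says that $z(G)\le\df_k(G)$ whenever $G$ is 2-edge-connected.

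For $F\subseteq E(G)$, let $G|F$ denote the graph $(V(G),F)$. When forming the contraction $G/F$ we keep any loops which arise, so its edge set is $E(G)\setminus F$.

\begin{observation}\label{contract}
For every $F\subseteq E(G)$ we have $z(G)\le z(G/F)+z(G|F)$.
\end{observation}

\begin{proof}
Let $b:E(G)\to\Z_k$. Choose a flow $\psi_1$ of $G/F$ so that $b+\psi_1$ has at most $z(G/F)$ zeros in $E(G)\setminus F$. Using a spanning forest of $G|F$, extend $\psi_1$ to a flow of $G$. Now choose a flow $\psi_2$ with support in $F$ so that $b+\psi_1+\psi_2$ has at most $z(G|F)$ zeros in $F$. This does not change the values outside $F$.
\end{proof}

\section{Setup}

We now state our central lemma, which concerns real flows, and deduce Theorem~\ref{main2} from it. The lemma itself is proved in Section~\ref{sec:poly}.

\subsection{Framework}

A graph $H$ is \emph{critical} if $E(H)$ is nonempty and bridgeless, and
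\[ \ex(F)>\ex(E(H)) \]
for every nonempty bridgeless proper subset $F$ of $E(H)$. We do not require $H$ to be connected.

\begin{lemma}\label{workhorse}
Let $H$ be an oriented critical graph, and let $s\ge0$ be an integer with $s>\ex(E(H))$. For each edge $e$, let $A_e\subseteq\R/\Z$ be a closed arc of length $2/k$. Then $H$ has a real flow $f$ such that $f(e)+\Z\in A_e$ for at most $s$ edges $e$.
\end{lemma}

When $H$ is a cycle of length $L$, this is an averaging argument: a uniformly random value in $[0,1)$ sent around the cycle meets $2L/k=\ex(E(H))+1$ arcs on average. The lemma says that in a critical graph, each further dimension of the flow space saves one more edge compared with the average.

\subsection{Critical Graphs}

Rounding the flow from Lemma~\ref{workhorse} would leave up to $s$ zeros, and this is one too many. We recover the last edge by using the fact that the arcs are closed. A parity argument plays a similar role in~\cite[Theorem~14]{Jafari}.

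\begin{lemma}\label{critical}
If $H$ is an oriented critical graph, then $z(H)\le\max\{0,\ex(E(H))\}$.
\end{lemma}

\begin{proof}
Let $s$ be the least nonnegative integer greater than $\ex(E(H))$. It suffices to show that $z(H)\le\max\{0,s-1\}$. Take any function from $E(H)$ to $\Z_k$, and lift it to $b:E(H)\to\Z$. Let $A_e$ be the closed arc of length $2/k$ centred at $-b(e)/k$, let $f$ be the flow given by Lemma~\ref{workhorse}, and put $g=b+kf$. Then $\partial g=\partial b$, and there is a set $B$ of at most $s$ edges such that
\begin{equation}\label{strict}
\dist(g(e),k\Z)>1\qquad\text{for every } e\notin B.
\end{equation}
Every rounding of $g$ differs from $b$ by an integer flow, and by~\eqref{strict} it is nonzero modulo $k$ outside $B$. If $B$ is empty, we are done.

Otherwise choose $e_0\in B$ and a cycle through $e_0$. Since the inequalities~\eqref{strict} are strict, we may push a small amount around this cycle so that they remain true and $g(e_0)\notin\Z$. By Lemma~\ref{round}, both $\lfloor g(e_0)\rfloor$ and $\lceil g(e_0)\rceil$ occur as the value on $e_0$ of some rounding of $g$. These are consecutive integers, so one of them is not divisible by $k$. The corresponding rounding, reduced modulo $k$, has all of its zeros in $B\setminus\{e_0\}$.
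\end{proof}

\subsection{Minimal Counterexample}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $G=(V,E)$ is a 2-edge-connected graph with $z(G)>\df_k(G)$ and with $|E|$ as small as possible. (We count one-vertex graphs as 2-edge-connected.) Clearly $E\ne\emptyset$. Among the nonempty bridgeless subsets of $E$, choose $F$ with minimum excess, and subject to this with as few edges as possible. Then $G|F$ is critical, so Lemma~\ref{critical} gives
\[ z(G|F)\le\max\{0,\ex(F)\}. \]
The minimum excess of a possibly empty bridgeless set is $\min\{0,\ex(F)\}$. So by Observation~\ref{defex},
\[ \df_k(G)=\ex(E)-\min\{0,\ex(F)\}. \]

Now consider $G/F$, which is 2-edge-connected and has fewer edges than $G$. A set $S\subseteq E\setminus F$ has cycle rank $\rho(S\cup F)-\rho(F)$ in $G/F$, so its excess there is $\ex(S\cup F)-\ex(F)$. The core of $S\cup F$ contains $F$, so it is nonempty, and the choice of $F$ gives $\ex(S\cup F)\ge\ex(F)$. Thus no edge set of $G/F$ has negative excess, and Observation~\ref{defex} gives
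\[ \df_k(G/F)=\ex(E)-\ex(F). \]
By Observation~\ref{contract} and the minimality of $G$,
\[
z(G)\le\ex(E)-\ex(F)+\max\{0,\ex(F)\}=\ex(E)-\min\{0,\ex(F)\}=\df_k(G).
\]
This contradiction proves the theorem.
\end{proof}

Here is the plan for Lemma~\ref{workhorse}. We replace the circle by $\F_p$ for a large prime $p$, and form a polynomial on the space of $\F_p$-flows with one linear factor for each edge and each value in its arc. If the lemma fails, this polynomial has multiplicity greater than $s$ at every point. That forces its leading form into the ideal $(x_1^p,\dots,x_r^p)^{s+1}$. The leading form does not depend on where the arcs are placed. For large $p$, its membership in this ideal is ruled out by the convergence of a certain integral, and criticality supplies the inequalities needed for convergence.

\section{Polynomials}\label{sec:poly}

Throughout this section $x=(x_1,\dots,x_r)$ with $r\ge1$, and $s\ge0$ is an integer.

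\subsection{Multiplicities}

The \emph{leading form} of a nonzero polynomial $Q$ is its homogeneous part of highest degree. The \emph{multiplicity} of $Q$ at a point $u$ is the least degree of a monomial in $Q(u+x)$. The following form of the Combinatorial Nullstellensatz goes back to Bruen~\cite{Bruen} (see also Ball and Serra~\cite{BS}). We include the short proof.

\begin{lemma}\label{null}
Let $p$ be a prime, and let $Q\in\F_p[x]$ be a nonzero polynomial with multiplicity at least $s+1$ at every point of $\F_p^r$. Then the leading form of $Q$ lies in the ideal $(x_1^p,\dots,x_r^p)^{s+1}$.
\end{lemma}

\begin{proof}
Put $y_i=x_i^p-x_i$. Consider the products $x^ay^b$, where $a,b$ are vectors of nonnegative integers and every $a_i<p$. The leading form of $x^ay^b$ is the monomial $x^{a+pb}$, and each monomial arises in this way exactly once. So these products are a basis of $\F_p[x]$, and we may write
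\[ Q=\sum_bQ_b(x)\,y^b, \]
where each $Q_b$ has degree less than $p$ in every variable.

Let $j$ be the least value of $|b|=\sum_ib_i$ for which $Q_b\ne0$. A nonzero polynomial of degree less than $p$ in every variable does not vanish on all of $\F_p^r$. So we may choose $u\in\F_p^r$ such that $Q_b(u)\ne0$ for some $b$ with $|b|=j$. Since $y_i(u+x)=x_i^p-x_i$, the lowest homogeneous part of $Q(u+x)$ is
\[ (-1)^j\sum_{|b|=j}Q_b(u)\,x^b\ne0 . \]
Hence $j\ge s+1$. The leading forms of distinct basis elements cannot cancel, so the leading form of $Q$ is a combination of monomials $x^{a+pb}$ with $|b|\ge s+1$.
\end{proof}

\subsection{An Integral}

The next lemma is a case of the known description of the multiplier ideals of a hyperplane arrangement, due to Musta\c{t}\u{a}~\cite{Mustata} when the hyperplanes are distinct. We prove it directly by the sector decomposition of Hepp~\cite{Hepp}. Given linear forms $\ell_1,\dots,\ell_m$ and a set $S$ of indices, $\rank(S)$ denotes the dimension of the span of $\{\ell_i:i\in S\}$.

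\begin{lemma}\label{integral}
Let $\ell_1,\dots,\ell_m$ be nonzero linear forms on $\CC^r$, not necessarily distinct, which span the dual space. Suppose that $\gamma>0$ satisfies
\begin{enumerate}
\item $\gamma|S|<\rank(S)$ for every nonempty $S$ with $\rank(S)<r$, and
\item $\gamma m<r+s$.
\end{enumerate}
Then $\|x\|^{2s}\prod_{i=1}^m|\ell_i(x)|^{-2\gamma}$ is integrable on the unit ball of $\CC^r$.
\end{lemma}

\begin{proof}
The ball is covered by finitely many regions, one for each ordering of the numbers $|\ell_i(x)|$. After relabelling, it suffices to treat the region where
\[ |\ell_1(x)|\le|\ell_2(x)|\le\dots\le|\ell_m(x)|. \]
For $1\le j\le r$, let $n_j$ be the largest $n$ with $\rank(\{1,\dots,n\})=j$, and let $n_0=0$. Then $n_r=m$, and the first hypothesis gives $\gamma n_j<j$ for $1\le j<r$.

The forms $w_j=\ell_{n_{j-1}+1}$, for $1\le j\le r$, are linear coordinates on $\CC^r$. In our region we have $|w_1|\le\dots\le|w_r|$, and $|\ell_i|\ge|w_j|$ whenever $n_{j-1}<i\le n_j$. Also $\|x\|$ is at most a constant times $|w_r|$. Passing to polar coordinates with $t_j=|w_j|^2$, we bound the integral by a constant times
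\[
\int_{0<t_1\le\dots\le t_r\le T}t_r^{\,s}\prod_{j=1}^rt_j^{-\gamma(n_j-n_{j-1})}\,dt_1\cdots dt_r
\]
for some finite $T$.

Integrate the variables in the order $t_1,t_2,\dots,t_r$. When we reach $t_j$ with $j<r$, its exponent is $j-1-\gamma n_j$, by induction. This exceeds $-1$, so integration from $0$ to $t_{j+1}$ gives a finite constant times $t_{j+1}^{\,j-\gamma n_j}$. Finally, the exponent of $t_r$ is $s+r-1-\gamma m$, which exceeds $-1$ by the second hypothesis.
\end{proof}

\subsection{Passing to Characteristic $p$}

We now state the one deep result on which Theorem~\ref{main2} depends. Let $P\in\Z[x]$ be nonzero, with $P(0)=0$.

For $\gamma>0$, the \emph{multiplier ideal} $\mathcal J(P^\gamma)$ at the origin consists of the germs $g$ of holomorphic functions for which $|g|^2|P|^{-2\gamma}$ is integrable near $0\in\CC^r$. (This agrees with the algebraic definition; see~\cite[Section~9.3.D]{Lazarsfeld}.) These ideals decrease as $\gamma$ grows, and there is a least $\gamma$ for which
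\[ \mathcal J(P^\gamma)\subseteq(x_1,\dots,x_r)^{s+1}. \]
We denote this number by $\lambda$.

Next, let $p$ be a prime for which $P$ is nonzero modulo $p$. For a power $q$ of $p$, let $\nu(q)$ be the largest integer $a$ such that
\[ P^a\notin(x_1^q,\dots,x_r^q)^{s+1}\qquad\text{in }\F_p[x]. \]
The limit $\theta_p=\lim_{n\to\infty}\nu(p^n)/p^n$ exists and is called an \emph{F-threshold}~\cite[Section~1]{MTW}. The definition in~\cite{MTW} is made in the local ring at the origin. This gives the same numbers, since the ideals above are primary to the origin.

The following theorem comes from the work of Hara and Yoshida~\cite{HY}. We use the form given by Musta\c{t}\u{a}, Takagi and Watanabe~\cite[Theorem~3.4]{MTW}, applied to the ideals $(P)$ and $(x_1,\dots,x_r)^{s+1}$.

\begin{theorem}[Hara and Yoshida]\label{hy}
With this notation, $\theta_p\to\lambda$ as the prime $p$ tends to infinity.
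\end{theorem}

\begin{corollary}\label{frobenius}
Let $P\in\Z[x]$ be nonzero with $P(0)=0$, let $\gamma>0$, and suppose that $\|x\|^{2s}|P|^{-2\gamma}$ is integrable near $0\in\CC^r$. Then for every sufficiently large prime $p$ and every integer $a$ with $0\le a\le\gamma p$,
\[ P^a\notin(x_1^p,\dots,x_r^p)^{s+1}\qquad\text{in }\F_p[x]. \]
\end{corollary}

\begin{proof}
The ideal $\mathcal J(P^\gamma)$ contains $x_1^s$, which is not in $(x_1,\dots,x_r)^{s+1}$. Hence $\lambda>\gamma$, and Theorem~\ref{hy} gives $\theta_p>\gamma$ for all large $p$. Suppose that $P^a\in(x_1^p,\dots,x_r^p)^{s+1}$ for such a prime. For every power $q\ge p$ of $p$, raising to the power $q/p$ is a ring homomorphism, so
\[ P^{aq/p}\in(x_1^q,\dots,x_r^q)^{s+1}. \]
Thus $\nu(q)<aq/p$. In the limit we get $\theta_p\le a/p$, and so $a>\gamma p$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Lemma~\ref{workhorse}]
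Let $E=E(H)$, $r=\rho(E)$ and $\alpha=2/k$. Since $E$ is nonempty and bridgeless, $r\ge1$. Fix a maximal spanning forest of $H$. A real flow is determined by its values $x_1,\dots,x_r$ on the edges outside the forest, and these may be chosen freely. Its value on an edge $e$ is then $\ell_e(x)$, where $\ell_e$ is a linear form with coefficients in $\{0,1,-1\}$. No $\ell_e$ is zero because $H$ has no bridge, and these forms include $x_1,\dots,x_r$. The flows vanishing on a set $S\subseteq E$ form a space of dimension $\rho(E\setminus S)$, so
\[ \rank(S)=r-\rho(E\setminus S). \]

We first check the hypotheses of Lemma~\ref{integral} with $\alpha$ in place of $\gamma$. Let $S$ be nonempty with $\rank(S)<r$, and let $F$ be the core of $E\setminus S$. Then $\rho(F)=r-\rank(S)>0$, so $F$ is a nonempty bridgeless proper subset of $E$. Since $H$ is critical, $\alpha|F|-\rho(F)>\alpha|E|-r$. Therefore
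\[ \alpha|S|\le\alpha(|E|-|F|)<r-\rho(F)=\rank(S). \]
The second hypothesis, $\alpha|E|<r+s$, is our assumption that $\ex(E)<s$. These are finitely many strict inequalities, so they remain true when $\alpha$ is replaced by some $\gamma>\alpha$.

Put $P=\prod_{e\in E}\ell_e$. By Lemma~\ref{integral}, Corollary~\ref{frobenius} applies to $P$ and $\gamma$. Choose a prime $p$ which is large enough for that corollary and also satisfies $\alpha p+1\le\gamma p$. With $a=\lfloor\alpha p\rfloor+1$, we have
\begin{equation}\label{notin}
P^a\notin(x_1^p,\dots,x_r^p)^{s+1}\qquad\text{in }\F_p[x].
\end{equation}

A closed arc of length $\alpha$ contains at most $a$ of the points $0,\frac1p,\dots,\frac{p-1}p$ of $\R/\Z$. So for each edge $e$ we may choose a list $c_{e,1},\dots,c_{e,a}$ of elements of $\F_p$, with repetitions allowed, which includes every residue $i$ with $\frac ip+\Z\in A_e$. Define
\[ Q(x)=\prod_{e\in E}\prod_{j=1}^a\big(\ell_e(x)-c_{e,j}\big)\in\F_p[x]. \]
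Each $\ell_e$ is nonzero modulo $p$, so the leading form of $Q$ is $P^a$. By~\eqref{notin} and Lemma~\ref{null}, there is a point of $\F_p^r$ at which $Q$ has multiplicity at most $s$. At most $s$ of the linear factors of $Q$ vanish at this point.

Lift the point to $u\in\Z^r$, and let $f(e)=\ell_e(u)/p$. Then $f$ is a real flow. Whenever $f(e)+\Z\in A_e$, one of the factors belonging to $e$ vanishes at $u$ modulo $p$. This happens for at most $s$ edges, as required.
\end{proof}

\section{Future Work}

By Proposition~\ref{sharp}, the coefficient of the deficiency in Theorem~\ref{main2} cannot be lowered. For $t$-edge-connected graphs, however, we expect that a factor of two can be gained in Corollary~\ref{conncor}.

\begin{problem}\label{half}
Let $t,k\ge2$ satisfy $\frac1t+\frac1k\ge\frac12$. Prove that every $t$-edge-connected graph $G$ has a $k$-flow with at most
\[ \Big(\frac1t+\frac1k-\frac12\Big)|E(G)| \]
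zeros.
\end{problem}

For $t=2$ this follows by taking a uniformly random $\Z_k$-flow. The case $k=2$ and the cases $(t,k)=(3,3)$ and $(3,4)$ follow from~\cite{DMPRS}. The case $(4,3)$ is Theorem~\ref{fourconn}, and the cases with $\frac1t+\frac1k=\frac12$ are the classical nowhere-zero theorems. Only $(5,3)$ and $(3,5)$ remain, and there the problem asks for $\frac1{30}$ in place of our $\frac1{15}$. Note that a bound of $o(|E(G)|)$ zeros under Tutte's hypotheses would already imply his conjectures~\cite{Mkrtchyan}.

Our polynomial counts every edge equally. A version with edge weights would be useful, since splitting off edges at vertices of degree four creates paths which behave like weighted edges. Weights are also the obstacle in the conjecture of~\cite{DMPRS} that $h(2,3)=\frac56$, on which we have made no progress.

\begin{problem}
\mbox{}
\begin{enumerate}
\item Does Theorem~\ref{main1} hold when edges are counted with arbitrary nonnegative weights?
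\item Does Theorem~\ref{main2} hold for every abelian group of order $k$?
\item Can the function in Theorem~\ref{main2} be found in polynomial time?
\end{enumerate}
\end{problem}

\end{document}
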